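\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmJ}{Theorem \cite{JLT}}
\newtheorem{thmI}{Theorem}
\newtheorem{corI}[thmI]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}\par}

\title[Tricanonical and bicanonical maps]{Tricanonical and bicanonical maps of varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of maximal Albanese dimension, with Iitaka fibration $X\to Y$. The pluricanonical map $\varphi_m$ is known to induce this fibration for $m\ge4$, but not always for $m=3$. We determine $\varphi_3$ in all cases. The variety $Y$ is birational to $C_1\times\dots\times C_r\times Y'$, where the $C_i$ are principally polarized abelian varieties which can be read off from the double fibers of $X\to Y$, and $\varphi_3$ is the quotient by $-1$ on each $C_i$. We also show that $\varphi_2(X)$ has dimension $\kappa(X)$, and we characterize the varieties for which $|2K_X+P|$ induces the Iitaka fibration for general $P\in\Pic^0(Y)$.
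\end{abstract}

\maketitle

\section*{Introduction}

On varieties with a generically finite map to an abelian variety, generic vanishing methods give bounds for pluricanonical maps which do not depend on the dimension. Here we use these methods to describe the maps just below the range where they are known to stabilize.

Let $X$ be a smooth complex projective variety of maximal Albanese dimension, let $f:X\to Y$ be its Iitaka fibration, and let $\varphi_m$ be the map defined by $|mK_X|$. Chen and Hacon \cite[Theorem 4]{CH1} proved that $\varphi_6(X)$ has dimension $\kappa(X)$, and that $\varphi_{6\kappa(X)+2}$ is the stable canonical map, that is, it is birationally equivalent to $f$. After improvements in \cite{CH2}, \cite{J2} and \cite{T}, the optimal uniform bounds for stability were found by Jiang, Lahoz and Tirabassi.

\begin{thmJ}
The map $\varphi_4$ is the stable canonical map. If $X$ is of general type, then $\varphi_3$ is birational.
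\end{thmJ}

When $0<\kappa(X)<\dim X$, the map $\varphi_3$ need not be stable. In \cite{JLT} one finds examples of this, and some sufficient conditions for stability. We will compute $\varphi_3$ for every $X$.

The variety $Y$ is again of maximal Albanese dimension, so the general fiber of its own Iitaka fibration $Y\to Y_0$ is birational to an abelian variety $T$. Let $X_0$ be a general fiber of $X\to Y_0$. The multiple fibers of $X_0\to T$ lie over a reduced divisor $D=\sum D_i$ on $T$, with multiplicities $m_i\geq2$ (see \S1.3).

We call a nonzero abelian subvariety $C\subset T$ a \emph{theta factor} of $X$ if $D|_C$ is numerically twice an indecomposable principal polarization. It is \emph{of order two} if, in addition, $m_i=2$ for every $D_i$ which is not invariant under $C$.

\begin{thmI}\label{A}
Let $X$ be of maximal Albanese dimension, and let $C_1,\dots,C_r$ be its theta factors of order two. Then $Y$ is birational to a product $C_1\times\dots\times C_r\times Y'$, in such a way that $\varphi_3$ is birationally equivalent to
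\[
X\longrightarrow Y\dashrightarrow (C_1/\pm1)\times\dots\times(C_r/\pm1)\times Y'.
\]
\end{thmI}

\begin{corI}
The map $\varphi_3$ is the stable canonical map if and only if $X$ has no theta factor of order two. This is the case, for instance, if $Y$ is of general type. In general $Y\dashrightarrow\varphi_3(X)$ is Galois with group $(\mathbb Z/2)^r$, where $r\le\kappa(X)-\kappa(Y)$.
\end{corI}

The bound on $r$ is attained for every value of $\kappa(X)$. For bicanonical series we prove the following.

\begin{thmI}\label{B}
Let $X$ be of maximal Albanese dimension. Then $\varphi_2(X)$ has dimension $\kappa(X)$. For general $P\in\Pic^0(Y)$, the series $|2K_X+f^*P|$ defines the stable canonical map if and only if $X$ has no theta factor.
\end{thmI}

The first assertion is optimal, since $\varphi_1$ may be constant. For $X$ of general type it is due to Chen and Jiang \cite{CJ}. The closest results to the second assertion also concern varieties of general type: several twisted bicanonical series taken together give a birational map if $\chi(\omega_X)>0$ \cite{CH2}, and the eventual bicanonical map is birational \cite{BPS}. We do not determine the degree of the untwisted map $Y\dashrightarrow\varphi_2(X)$. See \cite{BLNP} for that problem.

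As in \cite{JLT}, we argue by induction along a fibration given by generic vanishing, using the positivity of its relative canonical bundle. The relation between failure of birationality and moving fixed components comes from \cite{BLNP}, where it is traced back to Ohbuchi's theorem and to Pareschi and Popa. Our main task is to show that, in the situations above, such fixed components can only come from theta factors.

\section*{Conventions and Notations}

(0.1) We work over $\mathbb C$. Line bundles are often written additively, and pull-backs of topologically trivial line bundles are omitted. $\Pic^\tau$ denotes the torsion subgroup of $\Pic^0$, and $\equiv$ denotes numerical equivalence.

(0.2) For an abelian variety $U$ we put $\hat U=\Pic^0(U)$. Quotients of abelian varieties have connected kernels unless otherwise stated. For $\gamma\in\hat U$, the involution $\alpha\mapsto\gamma-\alpha$ of $\hat U$ is denoted by $\iota_\gamma$. For a divisor $R$ on $U$, $\phi_R:U\to\hat U$ is the usual homomorphism, and $\Stab^0(R)$ is the connected stabilizer of $R$.

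(0.3) For a sheaf $\FF$ on $U$ we put $V^0(\FF)=\{\alpha\in\hat U\mid h^0(\FF\otimes\alpha)>0\}$. The sheaf is $IT_0$ if $H^i(\FF\otimes\alpha)=0$ for all $i>0$ and all $\alpha$. Such sheaves are M-regular in the sense of \cite{PP}. A nonzero M-regular sheaf has $V^0=\hat U$ and is generated by the sections of its general twists.

(0.4) $\JJ(\|M\|)$ denotes the asymptotic multiplier ideal \cite{L}.

(0.5) A \emph{general pair} $(x,y)$ is a very general point of an irreducible subvariety of $X\times X$ which dominates both factors.

(0.6) Let $\Theta$ be an indecomposable principal polarization. We use the following standard facts \cite{BL}. The divisor $\Theta$ is irreducible with trivial stabilizer, so its class is not a sum of two nonzero integral nef classes. Its restriction to a proper nonzero abelian subvariety is not principal. A line bundle numerically equivalent to $2\Theta$ defines the quotient map by an involution $z\mapsto c-z$.

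\section{Preliminaries}

\subsection{Direct Images on Abelian Varieties}

The next theorem originates in \cite{CJ} and was extended in \cite{PPS} and \cite{LPS}. We use the form in \cite[Theorems 1.1 and 1.3]{Me}.

\begin{thm}\label{dec}
Let $u:X\to U$ be a morphism from a projective klt pair $(X,\Delta)$ to an abelian variety. Let $M\sim_{\mathbb Q}m(K_X+\Delta)$ be a Cartier divisor, with $m\geq1$. Then
\[
u_*\OO_X(M)\cong\bigoplus_j\tau_j\otimes p_j^*\EE_j,
\]
where $\tau_j\in\hat U$ is torsion, $p_j$ is a quotient map of $U$, and $\EE_j$ is M-regular. This sheaf is generated by the sections of its twists by torsion points of $\hat U$.
\end{thm}

By passing to a log resolution, one sees that the theorem applies to $u_*(\OO_X(K_X+M+Q)\otimes\JJ(\|M\|))$ whenever $X$ is smooth, $\kappa(M)\ge0$ and $Q\in\Pic^\tau(X)$.

\begin{lem}\label{it0}
Let $X$ be smooth with $\kappa(X)\geq0$, and assume that $u:X\to U$ factors through the Iitaka fibration. For $m\ge2$ and $Q\in\Pic^\tau(X)$ we have
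\[
u_*\big(\omega_X^m\otimes Q\otimes\JJ(\|(m-1)K_X\|)\big)=u_*(\omega_X^m\otimes Q),
\]
and this sheaf is $IT_0$.
\end{lem}

\begin{proof}
The right hand side is generated by sections of torsion twists. A power of such a section is a pluricanonical form, so the section lies in $\JJ(\|mK_X\|)\subset\JJ(\|(m-1)K_X\|)$. The left hand side is $IT_0$ by Koll\'ar's vanishing theorem (see \cite[Lemma 2.1]{J1}).
\end{proof}

The idempotent argument in the next proof is taken from \cite[\S5]{BLNP}.

\begin{lem}\label{fix}
Let $\HH=\Lambda\otimes\mathcal I$ be an $IT_0$ sheaf on an abelian variety $B$, where $\Lambda$ is a line bundle and $\mathcal I$ is an integrally closed ideal with cosupport of codimension at least two. Then there are a decomposition $B=B_1\times B_2$ and a principal polarization $\Theta$ on $B_1$ such that $\HH\cong\OO(\Theta)\boxtimes\HH_2$. For general $\alpha=(\alpha_1,\alpha_2)$, the fixed part of $|\HH\otimes\alpha|\subset|\Lambda\otimes\alpha|$ is the pull-back of the member of $|\Theta+\alpha_1|$.
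\end{lem}

\begin{proof}
The spaces $H^0(\HH\otimes\alpha)$ form a nonzero vector bundle $\hat\HH$ on $\hat B$. Let $\DD\subset B\times\hat B$ be the divisorial part of the relative base scheme. Each fiber $\DD_\alpha$ is a divisor on $B$, and it is the fixed part when $\alpha$ is general. Define an endomorphism $e$ of $\hat B$ by $e(\alpha)=\OO(\DD_\alpha-\DD_0)$.

Let $\alpha,\alpha'$ be general. Then $\gamma=\alpha+e(\alpha'-\alpha)$ is general. If $\DD_\alpha+M\in|\HH\otimes\alpha|$, then $\DD_{\alpha'}+M\in|\HH\otimes\gamma|$. Indeed, $\mathcal I$ is defined by finitely many divisorial valuations, and each takes the same value on $\DD_\alpha$ and $\DD_{\alpha'}$. The divisors $M$ have no common component, so $\DD_\gamma\le\DD_{\alpha'}$. These two divisors are numerically equivalent, hence equal.

It follows that $e^2=e$. Write $\hat B=\hat B_1\times\hat B_2$, with $\hat B_1=\operatorname{im}e$ and $\hat B_2=\ker e$. Then $\gamma=(\alpha'_1,\alpha_2)$. Thus $\DD_\alpha$ depends only on $\alpha_1$, and $|\HH\otimes\alpha|-\DD_\alpha$ depends only on $\alpha_2$. Since $h^0(\HH\otimes\alpha)$ is constant, both statements hold for all $\alpha$ by continuity. So $\hat\HH$ is the external product of a line bundle on $\hat B_1$ and a vector bundle on $\hat B_2$.

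By Mukai's inversion theorem \cite{Mu}, $\HH\cong\HH_1\boxtimes\HH_2$, where both factors are sheaves of rank one and $\HH_1$ is the transform of a line bundle. Hence $\HH_1$ is a line bundle with $\chi(\HH_1)=\pm1$. All its twists have sections, so it is a principal polarization. Finally, the fixed part of $|\HH_2\otimes\alpha_2|$ is contained in $\DD_\alpha$, so it does not depend on the general point $\alpha_2$. It is therefore zero by (0.3).
\end{proof}

\subsection{The Iitaka Fibration}

From now on $X$ is smooth and of maximal Albanese dimension, with Albanese map $a:X\to A$. We change birational models freely.

We recall some consequences of \cite{Ka1} (see also \cite[\S1.2]{CH1}). The general fibers of $f$ map onto translates of an abelian subvariety $K\subset A$, and they are birational to a fixed \'etale cover $\tilde K$ of $K$. We have $\Alb(Y)=A/K$, and $Y$ is of maximal Albanese dimension. Let $\bar X\to A$ be the finite part of the Stein factorization of $a$. Over a dense open subset of $Y$, the translation action of $K$ lifts to an action of $\tilde K$ which makes $\bar X$ a $\tilde K$-torsor.

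Applying this to $Y$, we see that $Y$ is birational to a $T$-torsor $Y^\circ$ over an open subset of $Y_0$.

\begin{thm}[{\cite[Theorem 2.3]{CH1}}]\label{gen}
Let $u:X\to U$ be generically finite onto an image which generates the abelian variety $U$. Let $U'$ be the quotient of $U$ by the abelian subvariety whose translates are the images of the general Iitaka fibers. Then the translates through the origin of the components of $V^0(u_*\omega_X)$ generate $\hat U'$.
\end{thm}

A morphism $s:X\to S$ to an abelian variety is \emph{adapted} if $s(X)$ generates $S$ and $s=q\circ f$, with $q:Y\to S$ generically finite onto its image. The main example is $S=\Alb(Y)$.

Let $p:S\to B$ be a quotient, and let $F$ be a component of a general fiber of $p\circ s$. By easy addition, $f|_F$ is the Iitaka fibration of $F$. After a translation, $s|_F$ is an adapted morphism to an abelian subvariety of $\ker p$. Similarly, $X_0\to T$ is the Iitaka fibration of $X_0$.

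\subsection{Abelian Iitaka Base}

In this subsection we assume $\kappa(Y)=0$. Then $Y$ is birational to $S=\Alb(Y)=T$, we have $X_0=X$, and $a$ is surjective.

By \S1.2, $\bar X\to A$ is Galois with abelian group $G=\ker(\tilde K\to K)$. Its branch divisor misses the general fiber of $A\to S$, so it is the pull-back of a reduced divisor $D=\sum D_i$ on $S$. Let $I_i\subset G$ be the inertia group over $D_i$, and let $m_i=|I_i|$. Applied to $X_0$, this defines the data $D$ and $m_i$ of the introduction.

Put $\Delta=\sum(1-1/m_i)D_i$, and let $\eta$ be the pull-back of a volume form of $A$. Write $a_*\omega_X=\bigoplus_\chi\FF_\chi$, where $\chi$ runs through the characters of $G$. Let $D_\chi$ be the sum of those $D_i$ for which $\chi|_{I_i}\ne1$, and put $B_\chi=S/\Stab^0(D_\chi)$.

\begin{prop}\label{ab}
\textup{(a)} We have $s_*\omega_X^m\subset\OO_S(\lfloor m\Delta\rfloor)$, with equality in codimension one, and $\eta^m$ corresponds to the canonical section. The divisor $D=\lfloor2\Delta\rfloor$ is ample.

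\textup{(b)} There is $Q_\chi\in\Pic^\tau(X)$ such that $\FF_\chi\otimes Q_\chi$ is the pull-back of an M-regular sheaf $\EE_\chi$ of rank one on $B_\chi$. On $S$ we have
\[
\det\EE_\chi\sim_{\mathbb Q}\sum_{D_i\le D_\chi}\frac{r_i}{m_i}D_i
\]
for some integers $0<r_i<m_i$. If $\chi\ne1$, then $B_\chi\ne0$.

\textup{(c)} We have $Q_\chi+Q_{\chi'}-Q_{\chi\chi'}\in\hat S$. If $j$ is prime to the order of $\chi$, we may take $Q_{\chi^j}=jQ_\chi$. If $\chi$ has order two, we may assume $2Q_\chi=0$.

\textup{(d)} For general $\beta\in\hat S$, the subseries of $|D+\beta|$ given by $|2K_X+\beta|$ has no fixed component.
\end{prop}

\begin{proof}
Over the general point of $D_i$ the cover has the form $w^{m_i}=z$. This gives the first assertion of (a). The second follows because $\kappa(X)=\dim S$.

The same local computation gives the usual relations for $L_\chi=\det\FF_\chi$ \cite{Pa}:
\[
L_\chi\sim_{\mathbb Q}\sum_{D_i\le D_\chi}\frac{r_i}{m_i}D_i,\qquad
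L_\chi+L_{\chi'}\sim L_{\chi\chi'}+\sum\epsilon_iD_i .
\]
Here $\epsilon_i\in\{0,1\}$, and $\epsilon_i=0$ unless $D_i$ is contained in both $D_\chi$ and $D_{\chi'}$. The sheaf $\FF_\chi$ is torsion free of rank one. By Theorem \ref{dec}, a torsion twist of it is the pull-back of an M-regular sheaf on a quotient of $A$. The determinant of that sheaf is ample, since all its twists have sections. So the quotient is $B_\chi$. If $D_\chi=0$, then $\chi$ defines an \'etale cover of $A$ through which $a$ factors, and so $\chi=1$. This proves (b).

The class of $Q_\chi$ modulo $\hat B_\chi$ is characterized by the condition that $L_\chi+Q_\chi$ comes from $B_\chi$. Hence (c) follows from the relations above.

Since $D$ is a member of the series given by $|2K_X|$, a fixed component of this series must be some $D_i$. Choose $\chi$ with $D_i\le D_\chi$. Along $D_i$, the product of local generators of $\FF_\chi$ and $\FF_{\chi^{-1}}$ is a unit times $\eta^2/z$, which generates $\OO(D)$. By (0.3), for general $\alpha\in\hat B_\chi$, the product of general sections of $\EE_\chi\otimes\alpha$ and $\EE_{\chi^{-1}}\otimes\alpha^{-1}$ does not vanish along $D_i$. So there is no fixed component for $\beta=0$. As $h^0(2K_X+\beta)$ is constant by Lemma \ref{it0}, (d) follows by semicontinuity.
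\end{proof}

\section{Separation of points on varieties of maximal Albanese dimension}

Let $u:X\to U$ be a morphism to an abelian variety. We say that a line bundle $M$ is \emph{$u$-effective} if $h^0(M+\alpha)>0$ for all $\alpha\in\hat U$. In this case, for a suitable line bundle $H$ on $\hat U$, the twist of $M\boxtimes H$ by the Poincar\'e bundle has a nonzero section $\xi$ on $X\times\hat U$. We call $\xi=(\xi_\alpha)$ a \emph{family of sections} of $M$.

For $x$ in a dense open subset of $X$, the section $\xi(x,\cdot)$ defines an effective divisor $Z_x$ on $\hat U$. The class of $Z_x-Z_y$ is the point $u(x)-u(y)$ of $U=\Pic^0(\hat U)$.

\begin{lem}\label{prod}
Let $M_1,\dots,M_k$ be $u$-effective, with families $\xi^j$ and associated divisors $Z^j$. Let $\gamma\in\hat U$, and let $E$ be an effective divisor. Let $x,y\notin E$ be points at which all the $Z^j$ are defined, and which are not separated by $|M_1+\dots+M_k+\gamma+E|$. Put $\delta_j=Z^j_x-Z^j_y$.

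\textup{(a)} If $k=2$, then $\delta_1+\iota_\gamma\delta_2=0$.

\textup{(b)} If $k=3$, then every $\delta_j$ is zero. In particular $u(x)=u(y)$.
\end{lem}

\begin{proof}
On the variety $\{\sum\alpha_j=\gamma\}\subset\hat U^k$, the sections $\prod\xi^j(x,\alpha_j)$ and $\prod\xi^j(y,\alpha_j)$ are proportional. So the pull-backs of the $\delta_j$ add up to zero. This gives (a). When $k=3$, divisors pulled back by different projections have no common component, which gives (b).
\end{proof}

For the rest of this section we fix an adapted morphism $s:X\to S$ and a quotient $p:S\to B$. Put $b=p\circ s$ and $k=\dim b(X)$. Let $X_t$ be a general fiber of $b$, and let $F$ be a component of $X_t$.

Let $N\subset\Omega^k_X$ be the saturation of the image of $b^*\Omega_B^k$. It is a line bundle, and we put
\[
L=K_X-N.
\]
Then $N|_F$ is trivial and $L|_F=K_F$. The wedge product gives a nonzero map $\Omega_X^{\dim X-k}\to L$, and $\Omega^1_X$ is generically generated by global sections. So $L$ has a nonzero section $\ell$.

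\begin{lem}\label{pos}
For $c\ge1$ and very general $F$, we have $\JJ(\|cL\|)\cdot\OO_F\supset\JJ(\|cK_F\|)$.
\end{lem}

\begin{proof}
Let $X\dashrightarrow V_0$ be the fiber space given by the Stein factorization of $b$. By the definition of variation, there are a fiber space $g:X_2\to V_2$ of maximal variation, a generically finite morphism $V_1\to V_0$ and a surjection $V_1\to V_2$ with the following property: the main components of $X_1=X_2\times_{V_2}V_1$ and of $X\times_{V_0}V_1$ are birational over $V_1$. We take the $V_i$ smooth and projective, and we are free to replace $V_1$ by a further alteration. By \cite[Theorem 0.3 and \S6]{AK}, we may assume that $g$ is weakly semistable. Then $X_1$ and $X_2$ have rational Gorenstein, hence canonical, singularities.

Varieties of maximal Albanese dimension have good minimal models \cite{F}. Therefore $g_*\omega^r_{X_2/V_2}$ is big for all sufficiently divisible $r$, by \cite[Theorem 1.1]{Ka2} and \cite[Theorem 3.5]{V}. In particular, some reflexive symmetric power of it, say the $n$-th, is generically generated by global sections. As $g$ is equidimensional, $g_*\omega^{rn}_{X_2/V_2}$ is reflexive. Hence the restriction of $H^0(\omega^{rn}_{X_1/V_1})$ to a general fiber contains all products of $n$ $r$-canonical forms.

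Let $\pi:\hat X\to X$ be the normalization of $X$ in $\mathbb C(X_1)$. We may assume that $\hat X\dashrightarrow V_1$ is smooth at the generic point of every prime divisor. Indeed, for $X\dashrightarrow V_0$ this fails for only finitely many prime divisors, none of which dominates $V_0$. After blowing up $V_0$, each of them dominates a divisor. By Abhyankar's lemma, their multiplicities become one after a suitable ramified base change. Smoothness is preserved by further base change.

We claim that $K_{\hat X/V_1}\le\pi^*L$ along every prime divisor $E$ of $\hat X$. This is clear where $\pi$ is \'etale. If the ramification index $e$ is greater than one, then $\pi(E)$ does not dominate $V_0$. So, near a general point of $\pi(E)$, some function from $V_0$ is a power of an analytic local equation $z$ of $\pi(E)$. A generator of $N$ is therefore divisible by $dz$, and its pull-back vanishes to order at least $e-1$ along $E$. On the other hand, the pull-back of $\omega_{V_1}$ is saturated in $\Omega^k_{\hat X}$ along $E$. Since $K_{\hat X}=\pi^*K_X+(e-1)E$ there, the claim follows.

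As $X_1$ is canonical, each section of $\omega^{rn}_{X_1/V_1}$ now gives a section of $\pi^*(rnL)$. Its norm is a section of $drnL$, where $d=\deg\pi$. The preimage $\pi^{-1}(F)$ consists of $d$ copies of $F$. Hence, for any divisorial valuation $v$ over $F$, the norm of a general section has order $dn\cdot v(|rK_F|)$. The restriction theorem for multiplier ideals gives
\[
\JJ(\|cL\|)\cdot\OO_F\supset\JJ\big(\tfrac cr|rK_F|\big),
\]
and the right hand side is $\JJ(\|cK_F\|)$ for $r$ sufficiently divisible.
\end{proof}

For $c\ge1$ and $Q\in\Pic^\tau(X)$, define
\[
\GG_{c,Q}=s_*\big(\OO_X(K_X+cL+Q)\otimes\JJ(\|cL\|)\big).
\]
Theorem \ref{dec} applies both to $\GG_{c,Q}$ and to $p_*\GG_{c,Q}$. Multiplication by $\ell^c$ embeds $s_*(\omega_X\otimes Q)$ in $\GG_{c,Q}$.

\begin{prop}\label{G}
\textup{(a)} For very general $t\in b(X)$, the restriction of $\GG_{c,Q}$ to $p^{-1}(t)$ is $s_*(\omega_{X_t}^{c+1}\otimes Q)$.

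\textup{(b)} Every component of $V^0(\GG_{c,Q})$ is a translate of a subtorus $\hat S'$ with $\hat S'+\hat B=\hat S$.

\textup{(c)} If $K_X+Q$ is $b$-effective, then $K_X+L+Q$ is $s$-effective.
\end{prop}

\begin{proof}
Part (a) follows from generic base change and Lemmas \ref{pos} and \ref{it0}. Lemma \ref{it0} also shows that this restriction is $IT_0$.

The sheaf $\GG_{c,Q}$ is torsion free on $s(X)$. So each of its summands $\tau_j\otimes p_j^*\EE_j$ restricts to a nonzero $IT_0$ sheaf on $p^{-1}(t)$. If $\ker p_j\cap\ker p$ had positive dimension, a general twist of this restriction would have no sections. Hence the intersection is finite, which proves (b).

In (c), some component of $V^0(\GG_{1,Q})$ contains $\hat B$. By (b) this component is $\hat S$.
\end{proof}

\begin{prop}\label{sep}
Assume that $N+Q$ is $b$-effective for some $Q\in\Pic^\tau(X)$, and let $Z_x$ be the divisors given by a family $\xi$ of sections of $N+Q$. Let $m\ge2$, $\beta\in\Pic^\tau(S)$ and $\gamma\in\hat B$. Then the following holds for $x,y$ in a dense open subset of $X$. If $Z_x=Z_y$ and $|mK_X+\beta+\gamma|$ does not separate $x$ and $y$, then $x$ and $y$ lie on the same $F$, and $|mK_F+\beta|$ does not separate them.
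\end{prop}

\begin{proof}
The bundle $Q|_F$ is effective, hence trivial. In particular $Z_x$ depends only on the component $F$ through $x$.

Put $M=K_X+(m-1)L+\beta-(m-1)Q$, so that $mK_X+\beta=M+(m-1)(N+Q)$. By Theorem \ref{dec} and Proposition \ref{G}(a), there are finitely many sections $\mu_i\in H^0(M+\alpha_i)$, with $\alpha_i\in\hat B$, whose restrictions to a general $X_t$ span
\[
H^0(X_t,M)=\bigoplus_{F\subset X_t}H^0(F,mK_F+\beta).
\]

If $\xi_\alpha$ is identically zero for some $\alpha$, we replace it by the leading term of $\xi$ along a general curve through $\alpha$. Thus every $\xi_\alpha$ is a nonzero section of $N+Q+\alpha$. If $Z_x=Z_y$, then $b(x)=b(y)$, and $\xi_\alpha(x)=\lambda\xi_\alpha(y)$ for all $\alpha$, with a single constant $\lambda\neq0$.

Now consider the sections $\mu_i\,\xi_{\gamma-\alpha_i}\,\xi_0^{m-2}$ of $mK_X+\beta+\gamma$. We may assume that the factors $\xi_{\gamma-\alpha_i}$ and $\xi_0$ do not vanish at $x$ and $y$, and that the vectors $(\mu_i(x))_i$ and $(\mu_i(y))_i$ are nonzero. These vectors must then be proportional. So the evaluations at $x$ and $y$ are nonzero and proportional on the direct sum above, and the assertion follows.
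\end{proof}

\begin{lem}\label{forms}
Let $u:X'\to U$ be a morphism from a smooth projective variety to an abelian variety, generically finite onto its image. Let $Q\in\Pic^\tau(U)$, and assume that $u_*\omega_{X'}\otimes Q$ has a summand $p^*\EE$, where $p:U\to B$ is a quotient and $\EE\ne0$ is M-regular. Let $\tilde X'\to X'$ be the cyclic \'etale cover defined by $Q$, and let $v:V\to B$ be an equivariant smooth model of the finite part of the Stein factorization of $\tilde X'\to B$.

Then $\EE$ is contained in the eigensheaf of $v_*\omega_V$ corresponding to $Q$, and $V$ is of general type.
\end{lem}

\begin{proof}
The support $u(X')$ of $p^*\EE$ is invariant under $\ker p$. So the general fibers of $X'\to B$ have dimension $e=\dim\ker p$. By Koll\'ar's results on higher direct images \cite{Ko},
\[
v_*\omega_V=R^ep_*\Big(\bigoplus_ju_*\omega_{X'}\otimes Q^j\Big).
\]
The term corresponding to $Q$ contains $R^ep_*p^*\EE=\EE$. Thus $K_V$ is $v$-effective, and $V$ is of general type by Theorem \ref{gen}.
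\end{proof}

We can now choose the fibration used in our inductions. Assume $\kappa(X)>0$.

\smallskip\noindent\textbf{Case I:} $\kappa(Y)>0$. By Theorems \ref{dec} and \ref{gen}, there is $Q\in\Pic^\tau(S)$ such that $q_*\omega_Y\otimes Q$ has a summand $p^*\EE$, with $\EE\neq0$ M-regular on a quotient $B\ne0$ of $S$. We apply Lemma \ref{forms} to $q:Y\to S$.

\smallskip\noindent\textbf{Case II:} $\kappa(Y)=0$. Then $T\to S$ is an isogeny, and we replace $S$ by $T$. We choose a character $\chi\ne1$ of $G$ of prime order, and put $B=B_\chi$, $Q=Q_\chi$, $\EE=\EE_\chi$. We apply Lemma \ref{forms} to $a:X\to A$.

\begin{lem}\label{ind}
In both cases $N+Q$ is $b$-effective, $K_X+L-Q$ is $s$-effective, and $\kappa(F)<\kappa(X)$. Every theta factor of $F$ is a theta factor of $X$, with the same multiple fibers over its general orbits.
\end{lem}

\begin{proof}
Sections of $\EE\otimes\alpha$ are twisted $k$-forms on $V$. They pull back to sections of $N+Q+\alpha$. So $N+Q$ is $b$-effective, and hence so is $K_X+Q$.

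In Case I, Proposition \ref{G}(c) shows that $K_X+L+Q$ is $s$-effective. The same then holds for $K_X+L-Q$, as $Q\in\hat S$. In Case II, $K_X-Q$ is $b$-effective by Proposition \ref{ab}(c), and we apply Proposition \ref{G}(c) to $-Q$. In both cases $\kappa(F)=\kappa(X)-k$ with $k>0$.

In Case I, the map $Y\to B$ factors through $Y_0$ by Theorem \ref{gen}. So $F$ and $X$ have the same $X_0$ and $T$. In Case II, the Iitaka base of $F$ is a general translate of $\ker p$. Its divisor $D$ and multiplicities $m_i$ are obtained from those of $X$ by restriction.
\end{proof}

\section{Tricanonical maps of varieties of maximal Albanese dimension}

Let $C$ be a theta factor of order two. On a general orbit of $C$ in $Y^\circ$, the divisor $\lfloor3\Delta\rfloor$ restricts to $D$. By Proposition \ref{ab}(a), applied to $X_0$, sections of $3K_X$ restrict to sections of $\OO(D)$ on this orbit. The complete series $|D|$ on the orbit defines the quotient by an involution. These involutions form a birational involution $\sigma_C$ of $Y$, and
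\[
\varphi_3\circ\sigma_C=\varphi_3 .
\]
Here and below we regard pluricanonical maps as maps on $Y$, and we identify general points of $X$ with their images in $Y$.

\begin{lem}\label{split}
There are finitely many theta factors of order two, say $C_1,\dots,C_r$, with $\sum\dim C_i\le\dim T$. The variety $Y$ is birational to $C_1\times\dots\times C_r\times Y'$, in such a way that $\sigma_{C_i}$ is $-1$ on $C_i$ and the identity on the other factors.
\end{lem}

\begin{proof}
Let $C$ be one of them, with $D|_C\equiv2\Theta$. We use the notation of \S1.3 for a very general $X_0$. Choose $\chi$ such that $D_\chi$ is not $C$-invariant. Then $\det\EE_\chi|_C\equiv\frac12D_\chi|_C$ is a nonzero nef class, and $\Theta-\det\EE_\chi|_C$ is nef. By (0.6) we get $\det\EE_\chi|_C\equiv\Theta$. So $D_\chi$ contains every $D_i$ which is not $C$-invariant.

The map $\Pic^0(X)\to\Pic^0(X_0)$ is surjective, because $\dim\Alb(X_0)=\dim X_0$. Extend $Q_\chi$ to $Q'\in\Pic^\tau(X)$, and let $M$ be the line bundle $\det f_*(\omega_X\otimes Q')$ on $Y^\circ$. On a general $T$-orbit, $D-2M$ is $\mathbb Q$-linearly equivalent to a combination of $C$-invariant divisors.

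Since $M$ is a principal polarization on each $C$-orbit, there is a unique $C$-equivariant map $e_C:Y^\circ\to C$ which identifies $M$ with $\OO(\Theta)$ on each orbit. It identifies $\OO(D)$ with $\OO(2\Theta)\otimes\tau$, where $\tau$ is torsion and so does not depend on the orbit. After translating $e_C$, we obtain $e_C\circ\sigma_C=-e_C$.

For $t\in T$ we have $e_C(t+y)=\pi_C(t)+e_C(y)$, where $\pi_C:T\to C$ is the projection defined by $M$. Hence $T=C\times T'$, with $T'=\ker\pi_C$, and
\[
D\equiv2\pi_C^*\Theta+\mathrm{pr}_2^*(D|_{T'}).
\]
Restrict this relation to another theta factor $C'$. By (0.6), one of the two terms on the right vanishes. As $D$ is ample, either $C'\subset T'$ or $C'\subset C$. In the second case $C'=C$, again by (0.6).

Thus $e_C$ is invariant under every theta factor other than $C$. So the sum of the theta factors of order two is direct, and $(e_{C_i})_i:Y^\circ\to\prod C_i$ is equivariant. We take $Y'=Y^\circ/\prod C_i$.
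\end{proof}

Let $\Sigma\cong(\mathbb Z/2)^r$ be the group generated by the $\sigma_{C_i}$. Theorem \ref{A} and its corollary follow from Lemma \ref{split} and the next result.

\begin{thm}\label{tri}
If a general pair $(x,y)$ is not separated by $|3K_X|$, then $y\in\Sigma x$ in $Y$.
\end{thm}

\begin{proof}
We use induction on $\kappa(X)$, the case $\kappa(X)=0$ being trivial. Take $S=\Alb(Y)$, and choose $B,Q,\EE$ as in Case I or II. Let $Z$ be given by a family of sections of $N+Q$ coming from $\EE$, and put $\delta=Z_x-Z_y$.

If $\delta=0$, the assertion follows from Proposition \ref{sep}, Lemma \ref{ind} and the induction hypothesis for $F$. We will reduce to this situation by replacing $x$ with a point of $\Sigma x$.

\step1{In Case I, and in Case II if $\chi$ has odd order, we have $\delta=0$.}

Write
\[
3K_X=(N+Q)+(K_X+Q)+(K_X+L-2Q).
\]
The first two terms are $b$-effective. So is the third: in Case I by Lemma \ref{ind}, since $Q\in\hat S$, and in Case II because $B_{\chi^{-2}}=B$ and $Q_{\chi^{-2}}=-2Q$. Now apply Lemma \ref{prod}(b).

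\smallskip
From now on we are in Case II, the character $\chi$ has order two, and $2Q=0$.

\step2{There are a decomposition $B=B_1\times B_2$ and a principal polarization $\Theta$ on $B_1$, independent of the pair, such that $b(y)$ is obtained from $b(x)$ by changing signs on some indecomposable factors of $(B_1,\Theta)$. If $b(x)=b(y)$, then $\delta=0$.}

The fibers of $b$ are connected, so the map $v:V\to B$ of Lemma \ref{forms} has degree at most two. The degree is two, since $V$ is of general type. Let $\HH$ be the anti-invariant part of $v_*\omega_V^2$. It is torsion free of rank one, and it is $IT_0$ by Lemma \ref{it0}. Inside its double dual it is defined by divisorial valuations. So Lemma \ref{fix} gives $B=B_1\times B_2$ and $\HH\cong\OO(\Theta)\boxtimes\HH_2$. We choose the origin so that $\Theta$ is symmetric.

Sections of $\HH\otimes\alpha$ pull back to sections of $2N+Q+\alpha$, and
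\[
3K_X=(N+Q)+(2N+Q)+3L .
\]
By Lemma \ref{prod}(a), every family of sections of $\HH$ which is nonzero at $x$ and $y$ satisfies $Z'_x-Z'_y=-\iota_0\delta$.

Multiplication by a volume form of $B$ embeds $\EE$ in $\HH$. Using our family of sections of $\EE$, we get
\begin{equation}\label{odd}
\delta+\iota_0\delta=0 .
\end{equation}
Using general families instead, we see that $\delta$ is the difference of the divisorial parts of the loci of $\alpha$ for which $b(x)$, respectively $b(y)$, is a base point of $\HH\otimes\alpha$. Write $b(x)=(x_1,x_2)$ and $b(y)=(y_1,y_2)$, identify $\hat B_1$ with $B_1$, and let $\Theta_z$ be the translate of $\Theta$ by $-z$. Lemma \ref{fix} gives
\begin{equation}\label{delta}
\delta=(\Theta_{x_1}-\Theta_{y_1})\times\hat B_2 .
\end{equation}

Since the class of $\delta$ is $b(x)-b(y)$, we have $x_2=y_2$. By \eqref{odd},
\[
\Theta_{x_1}+\Theta_{-x_1}=\Theta_{y_1}+\Theta_{-y_1}.
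\]
So the components of $x_1$ and $y_1$ in each indecomposable factor agree up to sign. This proves Step 2.

\smallskip
Let $(B',\Theta')$ be an indecomposable factor of $B_1$ on which the sign is changed.

\step3{The inclusion $B'\subset B$ lifts to an embedding of $B'$ in $S$. Its image $C$ preserves every $D_i$ which is not pulled back from $B$.}

The sheaf $\GG_{1,0}$ is torsion free of rank one and has the section $\eta\ell$. By Theorem \ref{dec}, it is the pull-back of an M-regular sheaf on a quotient $S'$ of $S$. By Proposition \ref{G}(b), $\hat S'+\hat B=\hat S$.

Let $\alpha\in\hat S'\cap\hat B$. Then $K_X+2L+\alpha$ is effective, and
\[
3K_X=(N+Q)+(N+Q)-\alpha+(K_X+2L+\alpha).
\]
Lemma \ref{prod}(a) gives $\delta+\iota_{-\alpha}\delta=0$. Together with \eqref{odd}, this shows that $\delta$ is invariant under translation by $\alpha$. By \eqref{delta}, the component of $\alpha$ in $\hat B'$ is zero.

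Therefore the projection $\hat B\to\hat B'$ extends to a homomorphism $\hat S\to\hat B'$ vanishing on $\hat S'$. Its dual is the required lifting, and $C$ maps to zero in $S'$.

Finally, suppose that $D_i$ is not pulled back from $B$. By Proposition \ref{ab}(a) for $F$, the space $H^0(K_F)$ is spanned by $\eta|_F$. So $\eta\ell$ restricts to a multiple of $(\eta|_F)^2$. By Propositions \ref{G}(a) and \ref{ab}(a), the section $\eta\ell$ of $\det\GG_{1,0}$ vanishes along $D_i$. This line bundle comes from $S'$, so $D_i$ is $C$-invariant.

\step4{If $D_i$ is pulled back from $B$ and is not $C$-invariant, then $m_i=2$ and $D_i\le D_\chi$.}

Suppose that $m_i\ge3$ or that $\chi|_{I_i}=1$. Then there are characters $\chi'$ and $\chi''$, both nontrivial on $I_i$, with $\chi\chi'\chi''=1$. Put $U=S/\Stab^0(D_i)$, and let $u:X\to U$ be the induced map. Then $\hat U$ is contained in each of $\hat B$, $\hat B_{\chi'}$ and $\hat B_{\chi''}$.

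The locus $V^0(\GG_{1,Q_{\chi''}})$ contains $\hat B_{\chi''}$. Let $\hat S''$ be a component containing it. By Propositions \ref{G}(b) and \ref{ab}(c), there are $\alpha\in\hat B$ and $\alpha''\in\hat S''$ such that
\[
3K_X=(N+Q+\alpha)+(K_X+Q_{\chi'})+(K_X+L+Q_{\chi''}+\alpha'').
\]
All three terms are $u$-effective. So $u(x)=u(y)$, by Lemma \ref{prod}(b).

As the pair varies, $b(x)-b(y)$ ranges over a dense subset of the product of the factors on which the sign is changed. Hence $B'$ maps to zero in $U$. This means that $D_i$ is $C$-invariant, a contradiction.

\step5{Conclusion.}

Since $\EE\subset\HH$, the class $\Theta'-\det\EE|_{B'}$ is nef. As $\det\EE$ is ample, (0.6) gives $\det\EE|_{B'}\equiv\Theta'$. By Steps 3 and 4 and Proposition \ref{ab}(b),
\[
D|_C\equiv D_\chi|_C\equiv2\det\EE|_{B'}\equiv2\Theta'.
\]
So $C$ is a theta factor of order two.

The pair $(x,\sigma_Cx)$ is not separated by $|3K_X|$, and $b(\sigma_Cx)-b(x)$ is a nonzero point of $B'$. By Step 2, $\sigma_C$ changes the sign on $B'$ and on no other factor. Applying such involutions successively, we obtain $x'\in\Sigma x$ with $b(x')=b(y)$. For the pair $(x',y)$ we have $\delta=0$, by Step 2.
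\end{proof}

\noindent\textbf{Example.} Let $(C,\Theta)$ be a principally polarized abelian variety with $r$ indecomposable factors. Let $\tilde C\to C$ be the double cover branched along a smooth divisor $D\in|2\Theta|$, and let $E$ be an elliptic curve. Put $X=(\tilde C\times E)/(\mathbb Z/2)$, where the group acts on $E$ by a translation of order two. For $\dim C=1$ this is Koll\'ar's example recalled in \cite[\S2]{CH1}.

Here $Y=T=C$, the map $\varphi_1$ is constant, and the theta factors are the $r$ factors of $C$, all of order two. If $C$ is a product of elliptic curves, then $Y\to\varphi_3(X)$ has degree $2^{\kappa(X)}$.

If one uses instead a cyclic triple cover of an elliptic curve, branched at two points, one gets a theta factor which is not of order two. In that case $\varphi_3$ is stable, but no series $|2K_X+f^*P|$ defines the stable canonical map.

\section{Bicanonical maps of varieties of maximal Albanese dimension}

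Suppose that $X$ has a theta factor $C$, and let $P\in\Pic^0(Y)$. By Proposition \ref{ab}(a), sections of $2K_X+P$ restrict on a general $C$-orbit to sections of a line bundle numerically equivalent to $2\Theta$. So $|2K_X+P|$ is not birational on $Y$. The rest of Theorem \ref{B} is contained in the following statement.

\begin{thm}
Let $s:X\to S$ be an adapted morphism.

\textup{(a)} For every $\beta\in\Pic^\tau(S)$, the series $|2K_X+\beta|$ is generically finite on $Y$.

\textup{(b)} If $X$ has no theta factor, then $|2K_X+\beta|$ is birational on $Y$ for general $\beta\in\hat S$.
\end{thm}

\begin{proof}
We use induction on $\kappa(X)$, and choose $B$ and $Q$ as in Case I or II. For $\beta\in\Pic^\tau(S)$, write
\[
2K_X+\beta=(N+Q)+(K_X+L-Q+\beta).
\]
Both terms are $b$-effective by Lemma \ref{ind}. Choose families of sections $\xi$ and $\xi'$, with divisors $Z_x$ and $Z'_x$. These divisors depend only on $f(x)$, because the products $\xi_\alpha\xi'_{\alpha'}$ are all proportional on a general fiber of $f$.

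Let $\gamma\in\hat B$. If a general pair $(x,y)$ is not separated by $|2K_X+\beta+\gamma|$, then Lemma \ref{prod}(a) gives
\begin{equation}\label{flip}
Z_x+\iota_\gamma Z'_x=Z_y+\iota_\gamma Z'_y .
\end{equation}

\step1{For every $\gamma\in\hat B$, the series $|2K_X+\beta+\gamma|$ is generically finite on $Y$.}

For fixed $x$, the relation \eqref{flip} leaves finitely many possibilities for $Z_y$. So $Z_y$ is constant along each component of a general fiber of the map. By Proposition \ref{sep}, such a component lies in a fiber of the map defined by $|2K_F+\beta|$. By induction it is contracted by $f$. This proves Step 1, and hence (a).

\smallskip
Now assume that $X$ has no theta factor, and that (b) fails. As $h^0(2K_X+\beta)$ is constant on $\hat S$, birationality fails for all $\beta$ in a dense open subset. By Lemma \ref{ind}, the induction hypothesis applies to a very general $F$. We may therefore fix a torsion point $\beta$ with the following properties.
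\begin{itemize}
\item[(i)] For general $\gamma\in\hat B$, the series $|2K_X+\beta+\gamma|$ is not birational on $Y$.
\item[(ii)] For general $F$, the series $|2K_F+\beta|$ is birational on $f(F)$.
\item[(iii)] In Case II, the conclusion of Proposition \ref{ab}(d) holds for $\beta$.
\end{itemize}
Let $W\to Y$ be a generically finite morphism from a smooth projective variety, such that all components of the geometric generic divisors $Z_x$ and $Z'_x$ are defined over $\mathbb C(W)$. We write $x$ for the image of $w\in W$.

\step2{There is a rational map $\psi:W\times\hat B\dashrightarrow Y$, dominant on $W\times\{\gamma\}$ for general $\gamma$, such that $x$ and $y=\psi(w,\gamma)$ are not separated by $|2K_X+\beta+\gamma|$, and
\begin{equation}\label{UR}
Z_x=H+R,\quad Z'_x=H'+R',\quad Z_y=H+\iota_\gamma R',\quad Z'_y=H'+\iota_\gamma R .
\end{equation}
Here $H,H',R,R'$ are effective divisors depending only on $w$, and $R\equiv R'\ne0$.}

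Let $\Phi$ be the rational map on $Y\times\hat B$, over $\hat B$, defined by the series $|2K_X+\beta+\gamma|$. It is generically finite by Step 1, and not birational by (i). By (ii) and Proposition \ref{sep}, the map $(y,\gamma)\mapsto(\Phi(y,\gamma),Z_y)$ is birational onto its image.

Let $(w,\gamma)$ be the generic point of $W\times\hat B$. Over the algebraic closure of its function field, choose $y\ne x$ with $\Phi(y,\gamma)=\Phi(x,\gamma)$. Then $Z_y\ne Z_x$. Distributing the components in \eqref{flip} gives \eqref{UR}. We have $R\equiv R'$ because $Z_x\equiv Z_y$, and these divisors are nonzero because $Z_x\neq Z_y$.

Both $\Phi(y,\gamma)$ and $Z_y$ are defined over $\mathbb C(W\times\hat B)$. Hence so is $y$, and this defines $\psi$.

\smallskip
Taking classes in \eqref{UR}, we obtain
\begin{equation}\label{lin}
b(\psi(w,\gamma))=b_0(w)\pm\phi_{R'}(\gamma)
\end{equation}
for some map $b_0:W\to B$. The homomorphism $\phi_{R'}:\hat B\to B$ is nonzero.

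\step3{Case I does not occur.}

Let $d$ be the order of $Q$, and let $\tilde W\to W$ be a connected \'etale cover which trivializes all $d$-torsion points of $\Pic^0(W)$. For general $\gamma$, the map $\psi(\cdot,\gamma)$ lifts to a map from $\tilde W$ to the \'etale cover of $Y$ defined by $Q$. So it gives a dominant rational map $\tilde W\dashrightarrow V$, with $V$ as in Lemma \ref{forms}.

By \eqref{lin}, infinitely many of these maps are distinct. But $V$ is of general type, so there are only finitely many dominant rational maps $\tilde W\dashrightarrow V$, by the theorem of Kobayashi and Ochiai \cite{KO}. This is a contradiction.

\smallskip
We are thus in Case II, and we replace $Y$ by the abelian variety $S$. Then
\[
\psi(w,\gamma)=\psi_0(w)+h(\gamma),
\]
where $\psi_0:W\to S$ is surjective and $h:\hat B\to S$ is a homomorphism. By \eqref{lin} we have $p\circ h=\pm\phi_{R'}$. Put $C=h(\hat B)\ne0$.

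\step4{We have $h^*D\equiv2R'$.}

Let $\ZZ,\ZZ'\subset S\times\hat B$ be the closures of the generic divisors $Z_x$ and $Z'_x$. Regard $\xi_\alpha\xi'_{\alpha'}$ as a section of $D+\beta+\alpha+\alpha'$ on $S$. For general $\alpha$ and $\alpha'$, its divisor is $\ZZ_\alpha+\ZZ'_{\alpha'}+E$, where $E$ is a fixed effective divisor. We compute the pull-backs of these three terms.

Fix a general $w$, and put $y_0=\psi_0(w)$. The set of $y$ with $\{y\}\times\hat B\subset\ZZ$ has codimension at least two in $S$. Since $y_0$ is general, this set meets $y_0+C$ in codimension at least two. By \eqref{UR}, the pull-back of $\ZZ$ under $(\gamma,\alpha)\mapsto(y_0+h(\gamma),\alpha)$ is therefore exactly
\[
\{\alpha\in H\}+\{\gamma-\alpha\in R'\}.
\]
Hence $h^*\ZZ_\alpha\equiv R'$. In the same way, $h^*\ZZ'_{\alpha'}\equiv R\equiv R'$.

It remains to show that $E$ is $C$-invariant. Suppose that a component $E_1$ is not, and let $(y,\gamma)$ be a general point of $E_1\times\hat B$. Then $y-h(\gamma)$ is a general point of $S$, so $y=\psi(w,\gamma)$ with $w$ general in $W$. The evaluations at $x$ and $y$ are linearly dependent on
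\[
H^0(2K_X+\beta+\gamma)\subset H^0(S,D+\beta+\gamma),
\]
since this is a closed condition on $W\times\hat B$. For general $\alpha$, the section $\xi_\alpha\xi'_{\gamma-\alpha}$ vanishes at $y$ but not at $x$. So every section vanishes at $y$. Thus $E_1$ is a fixed component for general $\gamma$, and hence also for $\gamma=0$. This contradicts (iii).

\step5{The class $D|_C$ is twice a principal polarization.}

The fibers of $b$ are connected, so $Z_y$ depends only on $p(y)$. By \eqref{UR}, the divisor $R'$ is then invariant under the group $\ker(p\circ h)=\ker\phi_{R'}$. Let $\rho$ be the quotient map of $\hat B$ by this group, which a priori may be disconnected. Then $R'=\rho^*\Theta$ for an effective divisor $\Theta$.

The map $\phi_{R'}=\hat\rho\circ\phi_\Theta\circ\rho$ has the same kernel as $\rho$, so $\hat\rho\circ\phi_\Theta$ is injective. It follows that $\Theta$ is a principal polarization and that $\hat\rho$ is injective. In particular $\ker\rho$ is connected.

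By Step 4, $h^*D$ is numerically trivial on $\ker\rho$. As $D$ is ample, $h$ vanishes on $\ker\rho$. Conversely, $\ker h\subset\ker(p\circ h)=\ker\rho$. So $C\cong\hat B/\ker\rho$ and $D|_C\equiv2\Theta$.

\smallskip
Any indecomposable factor of $(C,\Theta)$ is now a theta factor of $X$. This contradiction proves (b).
\end{proof}

\begin{thebibliography}{BLNP}
\bibitem[AK]{AK} D. Abramovich, K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).
\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.
\bibitem[BLNP]{BLNP} M. A. Barja, M. Lahoz, J. C. Naranjo, G. Pareschi, \emph{On the bicanonical map of irregular varieties}, J. Algebraic Geom. 21 (2012).
\bibitem[BPS]{BPS} M. A. Barja, R. Pardini, L. Stoppino, \emph{The eventual paracanonical map of a variety of maximal Albanese dimension}, arXiv:1606.03301.
\bibitem[CH1]{CH1} J. A. Chen, C. D. Hacon, \emph{Pluricanonical maps of varieties of maximal Albanese dimension}, Math. Ann. 320 (2001); arXiv:math/0005187.
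\bibitem[CH2]{CH2} J. A. Chen, C. D. Hacon, \emph{Linear series of irregular varieties}, in: Algebraic Geometry in East Asia (Kyoto, 2001), World Scientific, 2002.
\bibitem[CJ]{CJ} J. A. Chen, Z. Jiang, \emph{Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. 736 (2018).
\bibitem[F]{F} O. Fujino, \emph{On maximal Albanese dimensional varieties}, Proc. Japan Acad. Ser. A 89 (2013).
\bibitem[J1]{J1} Z. Jiang, \emph{An effective version of a theorem of Kawamata on the Albanese map}, Commun. Contemp. Math. 13 (2011).
\bibitem[J2]{J2} Z. Jiang, \emph{On varieties of maximal Albanese dimension}, arXiv:0909.4817.
\bibitem[JLT]{JLT} Z. Jiang, M. Lahoz, S. Tirabassi, \emph{On the Iitaka fibration of varieties of maximal Albanese dimension}, Int. Math. Res. Not. (2013); arXiv:1111.6279.
\bibitem[Ka1]{Ka1} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981).
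\bibitem[Ka2]{Ka2} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).
\bibitem[KO]{KO} S. Kobayashi, T. Ochiai, \emph{Meromorphic mappings onto compact complex spaces of general type}, Invent. Math. 31 (1975).
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123 and 124 (1986).
\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[LPS]{LPS} L. Lombardi, M. Popa, C. Schnell, \emph{Pushforwards of pluricanonical bundles under morphisms to abelian varieties}, J. Eur. Math. Soc. 22 (2020).
\bibitem[Me]{Me} F. Meng, \emph{Pushforwards of klt pairs under morphisms to abelian varieties}, Math. Ann. 380 (2021); arXiv:2005.13761.
\bibitem[Mu]{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).
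\bibitem[Pa]{Pa} R. Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. 417 (1991).
\bibitem[PP]{PP} G. Pareschi, M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. 16 (2003).
\bibitem[PPS]{PPS} G. Pareschi, M. Popa, C. Schnell, \emph{Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. 21 (2017).
\bibitem[T]{T} S. Tirabassi, \emph{On the tetracanonical map of varieties of general type and maximal Albanese dimension}, arXiv:1103.5236.
\bibitem[V]{V} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension II: the local Torelli map}, in: Classification of Algebraic and Analytic Manifolds, Progr. Math. 39, Birkh\"auser, 1983.
\end{thebibliography}

\end{document}
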